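\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Finite Euclidean sets in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ostrovskii (2015) asked whether every finite subset of a Hilbert space embeds
isometrically into every infinite-dimensional Banach space. We settle this
question for Musielak--Orlicz spaces, in a form which is uniform in the space.
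It is proved that: (1) for each finite Euclidean set $F$ there is a number $N$
such that $F$ embeds isometrically into every $N$-dimensional Musielak--Orlicz
space, with no conditions on the growth or smoothness of the Young functions;
(2) the same holds for all norms which are functions of boundedly many sums
$\sum_n\varphi_n(x_n)$; (3) such sums have the Knaster property in high
dimensions for every finite subset of a sphere without antipodal pairs,
whatever its linear dependencies. The question for arbitrary Banach spaces is
not settled here.
\end{abstract}

\section{Introduction}

\subsection{Definitions}\label{S:Def}

All spaces are real. By Dvoretzky's theorem, a finite subset of $\ell_2$
embeds into each infinite-dimensional Banach space with distortion as close to
$1$ as we wish. The following problem asks whether the error can be removed.

\begin{problem}[\cite{Ost15}]\label{P:Main}
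Does every finite subset of $\ell_2$ embed isometrically into every
infinite-dimensional Banach space?
\end{problem}

A {\it Young function} is a convex lower semicontinuous function
$M:[0,\infty)\to[0,\infty]$ with $M(0)=0$ which is finite at some $t>0$ and
positive at some $t>0$. Given Young functions $M_1,\dots,M_N$, we put
$\rho(x)=\sum_{n=1}^NM_n(|x_n|)$ for $x\in\R^N$. The {\it Luxemburg norm} and
the {\it Amemiya norm} are, respectively,
\[
\|x\|=\inf\{c>0:\ \rho(x/c)\le1\},\qquad
\|x\|^\circ=\inf_{c>0}\frac{1+\rho(cx)}{c}.
\]
The space $\R^N$ with either norm is an $N$-dimensional {\it Musielak--Orlicz
space}. Musielak--Orlicz spaces over a measure space are defined in the same
way from $\rho(f)=\int M(\omega,|f(\omega)|)\,d\mu(\omega)$, see \cite{Mus83}.
They include the Orlicz spaces, the Nakano spaces, and the Lebesgue spaces with
variable exponent.

A map $f:\R^N\to\R^d$ is called {\it additive} if
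\[
f(x)=\sum_{n=1}^N\Phi_n(x_n)
\]
for some continuous maps $\Phi_n:\R\to\R^d$. The maps $\Phi_n$ need not be
related to each other.

A {\it configuration} is a list $v=(v_1,\dots,v_m)$ of unit vectors in the
Euclidean space $\R^k$, $k\ge3$, such that $v_i\ne\pm v_j$ for $i\ne j$. We say
that a norm on $\R^N$ {\it admits} $v$ if there is a linear map
$T:\R^k\to\R^N$ for which all the vectors $Tv_i$ have norm $1$. The Euclidean
norm is denoted by $|\cdot|$.

\subsection{Preliminaries}

\begin{observation}\label{O:Linear}
For each finite $F\subset\ell_2$ there is a configuration $v$ with the
following properties.

{\rm (a)} If a norm on $\R^N$ admits $v$, then $F$ embeds isometrically into
$\R^N$ with this norm.

{\rm (b)} If a norm on $\R^N$ is a pointwise limit of norms admitting $v$,
then it admits $v$.
\end{observation}

\begin{proof}
We may assume that $F\subset\R^k$, $k\ge3$. Choose a configuration which spans
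$\R^k$ and is such that each difference of two points of $F$ is a multiple of
some $v_i$. Then $T|_F$ is the embedding needed in (a). In (b), the norms
converge uniformly on compact sets. Since $v$ spans $\R^k$, the corresponding
maps $T$ form a bounded sequence, and we take a limit point of it.
\end{proof}

We shall use a theorem of B\'ar\'any and Grinberg. Its short proof is recalled
for completeness.

\begin{theorem}[\cite{BG81}]\label{T:BG}
Let $C_1,\dots,C_r$ be subsets of the unit ball of a normed space of dimension
at most $h$, and suppose that $0\in\conv C_n$ for all $n$. Then there are
$c_n\in C_n$ such that $\|c_1+\dots+c_p\|\le2h$ for all $p\le r$.
\end{theorem}

\begin{proof}
At stage $p$ we have finitely supported probability measures on
$C_1,\dots,C_p$ whose barycenters add up to $0$, and all but at most $h$ of
them are point masses. To pass to stage $p+1$, add a finitely supported
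probability measure on $C_{p+1}$ with barycenter $0$. The families of
probability measures with supports inside the present ones, and with
barycenters adding up to $0$, form a polytope. Take a vertex of it. Apart from
the normalizations, there are at most $h$ equations, so at most $h$ of the new
measures are not point masses. After stage $r$, pick $c_n$ in the support of
the $n$-th measure. A point mass is never changed. Hence $c_1+\dots+c_p$
differs from the sum of the barycenters of stage $p$ in at most $h$ terms, and
each difference has norm at most $2$.
\end{proof}

\subsection{Statement of results}

The next theorem answers Problem \ref{P:Main} for Musielak--Orlicz spaces.

\begin{theorem}\label{T:Orlicz}
For each finite $F\subset\ell_2$ there is $N=N(F)$ such that, for all Young
functions $M_1,\dots,M_N$, the set $F$ embeds isometrically into $\R^N$ with
the Luxemburg norm. If the functions $M_n$ are finite-valued, then $F$ also
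embeds isometrically into $\R^N$ with the Amemiya norm.
\end{theorem}

\begin{corollary}\label{C:Infinite}
Let $X$ be an infinite-dimensional Musielak--Orlicz space with the Luxemburg
norm. Then every subspace of finite codimension in $X$ contains an isometric
copy of every finite subset of $\ell_2$.
\end{corollary}

These spaces need not contain a Euclidean plane, even when they are isomorphic
to $\ell_2$, see Example \ref{E:NoPlane}. Both statements are derived in
Section \ref{S:Orlicz} from the following theorem, which is proved in Section
\ref{S:Additive}.

\begin{theorem}\label{T:Additive}
For each configuration $v=(v_1,\dots,v_m)$ in $\R^k$ there is a constant
$K\ge1$ with the following property. Let $d\ge1$ and
\[
N>64K^2m^5(d+1)^5.
\]
Let $f:\R^N\to\R^d$ be additive, and let
$M_1,\dots,M_N:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing, and
unbounded, with $M_n(0)=0$. Then there is a linear map $T:\R^k\to\R^N$ such
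that
\[
f(Tv_1)=\dots=f(Tv_m)\quad\text{and}\quad
\sum_{n=1}^NM_n\bigl(|(Tv_i)_n|\bigr)=1\quad\text{for all }i.
\]
\end{theorem}

The dimension does not depend on the functions $\Phi_n$ and $M_n$, not even on
their moduli of continuity. This uniformity comes from Section
\ref{S:OneSided}. There we show that a sum over a rotated configuration cannot
take large negative values unless it takes comparably large positive ones.

Section \ref{S:Knaster} contains two further consequences of Theorem
\ref{T:Additive}. The first is a Knaster-type theorem for additive maps, and
the second concerns norms which are functions of an additive map.

\subsection{What remains open}

We do not solve Problem \ref{P:Main} in general. Our argument uses additivity
in an essential way, and it does not cover all spaces isomorphic to $\ell_2$.
It also leaves the following two questions unanswered.

\begin{problem}
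Is the answer to Problem \ref{P:Main} affirmative for all spaces with a
$1$-symmetric basis? Is it affirmative for all infinite-dimensional subspaces
of Orlicz spaces?
\end{problem}

\begin{problem}
Can $N(F)$ in Theorem \ref{T:Orlicz} be bounded in terms of the cardinality of
$F$ alone?
\end{problem}

\subsection{Historical remarks}

Shkarin \cite{Shk04} proved that finite ultrametric spaces embed isometrically
into all infinite-dimensional Banach spaces. The same is true for all finite
affinely independent subsets of $\ell_2$, see Kilbane \cite{Kil16}. For such
sets all distances can be perturbed independently, so the error in Dvoretzky's
theorem can be corrected. Affine dependencies remove this freedom, and they are
the difficulty in Problem \ref{P:Main}.

For $\ell_p$, $1\le p<\infty$, the answer is affirmative by a theorem of Ball
\cite{Bal90}: each $n$-point subset of $L_p$, and hence of $\ell_2$, embeds
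isometrically into $\ell_p^{n(n-1)/2}$. The proof is based on Carath\'eodory's
theorem and needs the homogeneity of $t^p$. Theorem \ref{T:Orlicz} extends this
conclusion for Euclidean sets to arbitrary Young functions, with a larger
dimension. Dol'nikov and Karasev \cite{DK11} proved that a homogeneous
polynomial of a given even degree in sufficiently many variables is
proportional to a power of the Euclidean norm on some $k$-dimensional subspace.
This settles Problem \ref{P:Main} for norms which have a polynomial power.

Kilbane and Ostrovskii \cite{KO18} showed that the analogue of Problem
\ref{P:Main} fails for $1<p<\infty$, $p\ne2$: some finite subset of $\ell_p$
does not embed isometrically into a certain renorming of $\ell_p$. Their
renormings are of Orlicz type. By Corollary \ref{C:Infinite}, no renorming of
this type gives a counterexample for $p=2$.

The connection between Dvoretzky's theorem and Knaster's problem was pointed
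out by Milman \cite{Mil88}. Knaster's original conjecture was disproved in high
dimensions by Kashin and Szarek \cite{KS03}.

Several ideas in our proof come from the theory of designs, which treats sums
whose terms are all given by the same map, see \cite{SZ84}. Kane \cite{Kan15}
bounded the size of a design in terms of the ratio between the supremum and the
infimum of mean-zero functions, and Proposition \ref{P:OneSided} estimates a
ratio of this kind. Bondarenko, Radchenko, and Viazovska \cite{BRV13} obtained
designs by constructing a vector field which points outwards on the boundary of
a domain, and we do the same. The shifted grids in Section \ref{S:Additive} are
those of Kolmogorov \cite{Kol57} and Ostrand \cite{Ost65}.

\section{On one-sided bounds for sums over a rotated
configuration}\label{S:OneSided}

In this section $S$ is the unit sphere of $\R^k$. Both $S$ and the orthogonal
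group $O(k)$ carry their invariant probability measures.

\begin{proposition}\label{P:OneSided}
For each configuration $(v_1,\dots,v_m)$ there is $K\ge1$ with the following
property. If $\varphi_1,\dots,\varphi_m$ are continuous real functions on $S$
with $\varphi_1+\dots+\varphi_m=0$, then the function
\[
g(R)=\sum_{i=1}^m\varphi_i(Rv_i),\qquad R\in O(k),
\]
satisfies $\max|g|\le K\max g$.
\end{proposition}

\begin{proof}
We may assume that $m\ge2$. The integral of $g$ is $0$. Therefore $P:=\max g$
is nonnegative, and $\|g\|_{L_1}\le2P$.

For $i\ne j$, let $(A_{ij}\psi)(x)$ be the mean of $\psi$ over the sphere
$\{y\in S:\ip xy=\ip{v_i}{v_j}\}$. Equivalently, it is the mean of
$\psi(Rv_j)$ over those $R$ for which $Rv_i=x$. The operators $A_{ij}$ are
positive and fix the constants. Spherical harmonics are their eigenfunctions
(see \cite[Chapter IV]{SW71}), so they preserve the space $\mathcal P_D$ of
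restrictions to $S$ of polynomials of degree at most $D$.

\medskip
{\bf (i)} Put $\eta=1/(2m^4)$. We claim that there is $D$, depending only on
the configuration, such that
\begin{equation}\label{E:Smooth}
\|AA'\psi\|_\infty\le\eta\|\psi\|_\infty
\end{equation}
whenever $\psi$ is continuous and orthogonal to $\mathcal P_D$, and $A$, $A'$
are any two of the operators $A_{ij}$.

Let $\theta,\theta'\in(0,\pi)$ be the angles corresponding to $A$ and $A'$.
Then $(AA'\psi)(x)$ is the expectation of $\psi(y)$, where the law of $y$ is
invariant under the rotations fixing $x$, and
\[
\ip xy=\cos\theta\cos\theta'+\xi\sin\theta\sin\theta'.
\]
Here $\xi$ is a coordinate of a uniformly distributed point of the unit sphere
of $\R^{k-1}$. Since $k\ge3$, the law of $\xi$ is absolutely continuous. Hence
\[
(AA'\psi)(x)=\int_S\kappa(\ip xy)\psi(y)\,dy,
\]
where $\kappa$ is integrable with respect to the distribution of
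$\ip x\cdot$ on $[-1,1]$. Approximate $\kappa$ within $\eta$, in the
corresponding $L_1$-norm, by a polynomial. There are finitely many pairs
$A,A'$. If $D$ is the largest degree of the approximating polynomials, then
\eqref{E:Smooth} holds.

\medskip
{\bf (ii)} Write $\varphi_i=\pi_i+\psi_i$, where $\pi_i$ is the orthogonal
projection of $\varphi_i$ onto $\mathcal P_D$. Then $\sum_i\psi_i=0$ and
$g=g_0+g_1$, where
\[
g_0(R)=\sum_i\pi_i(Rv_i),\qquad g_1(R)=\sum_i\psi_i(Rv_i).
\]
Let $\mathcal E$ be the span of the functions $R\mapsto\pi(Rv_j)$ with
$\pi\in\mathcal P_D$ and $j\le m$. We have $g_0\in\mathcal E$. Also, $g_1$ is
orthogonal to $\mathcal E$ in $L_2(O(k))$, because
\[
\int_{O(k)}\psi_i(Rv_i)\pi(Rv_j)\,dR=\int_S\psi_i\,A_{ij}\pi=0,
\]
where $A_{ii}$ is understood as the identity. Thus $g_0$ is the orthogonal
projection of $g$ onto a fixed finite-dimensional space of continuous
functions. Consequently, $\|g_0\|_\infty\le C\|g\|_{L_1}\le2CP$, where $C$
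depends only on the configuration. In particular, $g_1\le P_1:=(1+2C)P$.

\medskip
{\bf (iii)} Put $a=\max_i\|\psi_i\|_\infty$ and $b=P_1+m\eta a$. Averaging the
inequality $g_1\le P_1$ over all $R$ with a prescribed value of $Rv_i$, we get
\begin{equation}\label{E:Cond}
\psi_i\le P_1-\sum_{j\ne i}A_{ij}\psi_j.
\end{equation}
Apply any one of our operators, say $A$, to \eqref{E:Cond}. By
\eqref{E:Smooth}, this gives $A\psi_i\le b$ for all $i$. Since
$\sum_iA\psi_i=0$, it follows that $A\psi_i\ge-(m-1)b$ for all $i$. Inserting
this into \eqref{E:Cond}, we obtain
\[
\psi_i\le P_1+(m-1)^2b\le m^2b.
\]
Using $\sum_i\psi_i=0$ once more, we conclude that $a\le m^3b=m^3P_1+a/2$.
Therefore $a\le2m^3P_1$, and
\[
\|g\|_\infty\le2CP+ma\le\bigl(2C+2m^4(1+2C)\bigr)P.\qedhere
\]
\end{proof}

\section{Equalizing additive maps}\label{S:Additive}

\begin{proof}[Proof of Theorem \ref{T:Additive}]
Let $K$ be the constant from Proposition \ref{P:OneSided}. Put
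\[
h=m(d+1),\qquad q=\lfloor11h^3K\rfloor+1,\qquad\ep=\frac1{2q}.
\]
Since $q\le12h^3K$, the assumption on $N$ implies
\begin{equation}\label{E:N}
N-h^2q>m(K+1)(2q+2h).
\end{equation}

We look for $T$ in the form $Tx=(\ip{z_n}x)_{n=1}^N$ with $z_n\in\R^k$. Let
$f(x)=\sum_n\Phi_n(x_n)$, and set $\Psi_n(t)=(M_n(|t|),\Phi_n(t))\in\R^{d+1}$.
Consider the Euclidean space
\[
H=\Bigl\{(y_1,\dots,y_m)\in(\R^{d+1})^m:\ \sum_iy_i=0\Bigr\},
\]
whose dimension is less than $h$. For $z\in\R^k$, let $\gamma_n(z)$ be the
orthogonal projection of $\bigl(\Psi_n(\ip z{v_i})\bigr)_{i=1}^m$ onto $H$, and
let
\[
\mu_n(z)=\frac1m\sum_{i=1}^mM_n(|\ip z{v_i}|).
\]
Observe that $\gamma_n(0)=0$ and $\mu_n(0)=0$. Our task is to solve the system
\begin{equation}\label{E:System}
\sum_n\gamma_n(z_n)=0,\qquad\sum_n\mu_n(z_n)=1.
\end{equation}

Let $\lambda=(\lambda_1,\dots,\lambda_m)\in H$, $s\ge0$, and fix a unit vector
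$e\in\R^k$. The functions
$\varphi_i(x)=\ip{\lambda_i}{\Psi_n(s\ip ex)}$ add up to $0$, and
\[
\sum_i\varphi_i(Rv_i)=\ip\lambda{\gamma_n(sR^{-1}e)}.
\]
Applying Proposition \ref{P:OneSided} on each sphere centered at $0$, we get
\begin{equation}\label{E:Balanced}
\max_{|z|\le s}|\ip\lambda{\gamma_n(z)}|\le
K\max_{|z|\le s}\ip\lambda{\gamma_n(z)}
\qquad(\lambda\in H,\ s\ge0).
\end{equation}

Choose $r_n>0$ with $M_n(r_n)=\ep$, and let $B_n=\{z\in\R^k:|z|\le r_n\}$. We
shall have $z_n\in B_n$ throughout, and hence $0\le\mu_n(z_n)\le\ep$. Put
\[
p_n(\lambda)=\max_{z\in B_n}|\ip\lambda{\gamma_n(z)}|.
\]

The indices will play two roles. Most of them supply the mass required by the
second equation in \eqref{E:System}, and in doing so they create a bounded
error in the first one. The others, whose maps $\gamma_n$ are the largest, are
used to correct this error. The first lemma makes the division.

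\begin{lemma}\label{L:Groups}
There are a subspace $L\subset H$, a norm $p$ on $L$, and disjoint subsets
$J_1,\dots,J_q,I$ of $\{1,\dots,N\}$ such that:

{\rm (a)} $\gamma_n(B_n)\subset L$ for all $n\in J_1\cup\dots\cup J_q\cup I$;

{\rm (b)} for each $j\le q$ and each nonzero $\lambda\in L$, there is
$n\in J_j$ with $p_n(\lambda)\ge p(\lambda)/h$;

{\rm (c)} $p_n\le hp$ on $L$ for all $n\in I$, and $|I|\ge N-h^2q$.
\end{lemma}

\begin{proof}
For a set $E$ of indices, let $V(E)$ be the span of the compact set
$\bigcup_{n\in E}\gamma_n(B_n)$. Among the bases of $V(E)$ contained in this
set, take one which spans a parallelepiped of maximal volume. By Cramer's rule,
all elements of the set have coordinates in $[-1,1]$ with respect to this
basis. Hence there is $J\subset E$ such that $|J|\le h$, $V(J)=V(E)$, and
\begin{equation}\label{E:Dominate}
p_n\le h\max_{n'\in J}p_{n'}\qquad\text{for all }n\in E.
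\end{equation}
If $V(E)=\{0\}$, we take $J=\emptyset$ and interpret the maximum as $0$.

Start with $E=\{1,\dots,N\}$, remove the corresponding set $J$, and perform
this operation $hq$ times in all. The spaces $V(E)$ decrease, and their
dimensions take at most $h$ values. So there are $q$ consecutive steps at which
$V(E)$ is the same space $L$. Let $J_1,\dots,J_q$ be the sets removed at these
steps, and let $I$ be the set remaining after the last of them. Since
$V(J_q)=L$, the function $p=\max_{n\in J_q}p_n$ is a norm on $L$. Assertion (a)
is clear, while (b) and (c) follow from \eqref{E:Dominate}.
\end{proof}

We put $z_n=0$ for all indices outside $J_1\cup\dots\cup J_q\cup I$.

\begin{lemma}\label{L:Mass}
There are continuous paths $z_n:[0,1]\to B_n$, $n\in I$, such that $z_n(0)=0$,
$\sum_{n\in I}\mu_n(z_n(1))>1$, and
\[
\Bigl|\Bigl\langle\lambda,\sum_{n\in I}\gamma_n(z_n(\tau))\Bigr\rangle\Bigr|
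\le3h^2p(\lambda)\qquad(\lambda\in L,\ 0\le\tau\le1).
\]
\end{lemma}

\begin{proof}
Let $n\in I$ and $u=r_nv_1$. Then $\mu_n(u)\ge\ep/m$. By \eqref{E:Balanced},
no linear functional separates $-\gamma_n(u)/K$ from the compact convex set
$\conv\gamma_n(B_n)$, so this point belongs to the set. Consequently, there is
a finitely supported probability measure on $B_n$ which gives weight at least
$1/(K+1)$ to $u$, and for which the mean of $\gamma_n$ is $0$. The mean $a_n$
of $\mu_n$ with respect to this measure satisfies
\[
\frac{\ep}{m(K+1)}\le a_n\le\ep.
\]

Let $p^*$ be the norm on $L$ dual to $p$. We equip $L\oplus\R$ with the norm
$\max\{p^*(y)/h,\,|s|/\ep\}$. By Lemma \ref{L:Groups}, the sets
\[
C_n=\{(\gamma_n(z),\,\mu_n(z)-a_n):\ z\in B_n\},\qquad n\in I,
\]
lie in its unit ball, and we have just shown that $0\in\conv C_n$. Theorem
\ref{T:BG} provides points $w_n\in B_n$ such that all partial sums of
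$\sum_{n\in I}\gamma_n(w_n)$ have $p^*$-norm at most $2h^2$, and
\[
\sum_{n\in I}\mu_n(w_n)\ge\frac{|I|\ep}{m(K+1)}-2h\ep>2q\ep=1.
\]
The strict inequality follows from \eqref{E:N}. Now move $z_n$ from $0$ to
$w_n$ along a segment, one index after another. At each moment,
$\sum_{n\in I}\gamma_n(z_n)$ is one of the partial sums plus a single term of
$p^*$-norm at most $h$.
\end{proof}

Denote by $B_L$ and $S_L$ the Euclidean unit ball and the Euclidean unit sphere
of $L$, and let $J=J_1\cup\dots\cup J_q$.

\begin{lemma}\label{L:Outward}
There are continuous maps $z_n:B_L\to B_n$, $n\in J$, such that
$\sum_{n\in J}\mu_n(z_n(y))\le1/2$ for all $y\in B_L$, and
\[
\Bigl\langle\lambda,\sum_{n\in J}\gamma_n(z_n(\lambda))\Bigr\rangle
>3h^2p(\lambda)\qquad(\lambda\in S_L).
\]
\end{lemma}

\begin{proof}
If $L=\{0\}$, take $z_n=0$. Otherwise, put $t(\lambda)=p(\lambda)/(hK)$. This
function is continuous and positive on $S_L$.

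Fix $j\le q$ and $\lambda\in S_L$. By Lemma \ref{L:Groups}(b) and
\eqref{E:Balanced}, there is $n\in J_j$ such that the maximum of
$\ip\lambda{\gamma_n}$ on $B_n$ is at least $t(\lambda)$. The maximum over the
ball of radius $s$ depends continuously on $s$ and vanishes at $s=0$. So it
equals $t(\lambda)$ for some $s\le r_n$. Let $z$ be a point of this smaller
ball where the maximum is attained. Applying \eqref{E:Balanced} to the smaller
ball, we get
\[
\ip\lambda{\gamma_n(z)}=t(\lambda),\qquad
\ip\lambda{\gamma_n(\theta z)}\ge-Kt(\lambda)\quad(0\le\theta\le1).
\]
The finitely many sets $\gamma_n(B_n)$ are bounded, and $t$ is uniformly
continuous and bounded away from $0$ on $S_L$. Hence there is $\delta>0$,
independent of $j$ and $\lambda$, such that the same $n$ and $z$ satisfy
\begin{equation}\label{E:Local}
\ip{\lambda'}{\gamma_n(z)}\ge\frac{t(\lambda')}2,\qquad
\ip{\lambda'}{\gamma_n(\theta z)}\ge-2Kt(\lambda')\quad(0\le\theta\le1)
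\end{equation}
for all $\lambda'\in S_L$ with $|\lambda'-\lambda|\le\delta$.

It remains to join these local choices continuously. Identify $L$ isometrically
with $\R^l$, where $l<h$, and put $\sigma=\delta/\sqrt l$. For $j\le q$, let
$W_j$ be the set of points of $\R^l$ having at least one coordinate in
$\sigma(\mathbb Z+j/q)$. The components of $\R^l\setminus W_j$ are open cubes
of diameter $\delta$. Put
\[
\theta_j(\lambda)=\min\Bigl\{1,\ \frac{2q}\sigma\dist(\lambda,W_j)\Bigr\}.
\]
A real number is at distance less than $\sigma/(2q)$ from at most one of the
sets $\sigma(\mathbb Z+j/q)$. Therefore, for each $\lambda$, we have
$\theta_j(\lambda)=1$ for all but at most $l$ values of $j$.

For each component $Q$ of $\R^l\setminus W_j$ which meets $S_L$, pick a point
of $Q\cap S_L$, and let $n_Q\in J_j$ and $z_Q\in B_{n_Q}$ be the choices made
above for this point. For $\lambda\in S_L$ and $n\in J_j$, define
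\[
z_n(\lambda)=\begin{cases}
\theta_j(\lambda)z_Q&\text{if $\lambda$ lies in a component $Q$ and $n=n_Q$},\\
0&\text{otherwise}.\end{cases}
\]
These maps are continuous because $\theta_j$ vanishes on $W_j$. Extend them to
$B_L$ by $z_n(r\lambda)=rz_n(\lambda)$. At each point, at most one $z_n$ in
each $J_j$ is nonzero, whence $\sum_{n\in J}\mu_n(z_n)\le q\ep=1/2$. Finally,
for $\lambda\in S_L$, the inequalities \eqref{E:Local} give
\[
\Bigl\langle\lambda,\sum_{n\in J}\gamma_n(z_n(\lambda))\Bigr\rangle
\ge\Bigl(\frac{q-h}2-2hK\Bigr)t(\lambda)>3h^3Kt(\lambda)=3h^2p(\lambda),
\]
since $q>11h^3K$.
\end{proof}

Now we combine the two constructions. For $(y,\tau)\in B_L\times[0,1]$, take
$z_n=z_n(y)$ if $n\in J$ and $z_n=z_n(\tau)$ if $n\in I$, and put
\[
G_1(y,\tau)=\sum_n\gamma_n(z_n)\in L,\qquad
G_2(y,\tau)=\sum_n\mu_n(z_n)-1.
\]
By Lemmas \ref{L:Mass} and \ref{L:Outward},
\begin{equation}\label{E:Boundary}
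\ip y{G_1(y,\tau)}>0\ \text{ if }y\in S_L,\qquad G_2(y,0)<0<G_2(y,1).
\end{equation}
Let $\Pi_1$ and $\Pi_2$ be the nearest point maps onto $B_L$ and $[0,1]$. By
Brouwer's theorem, there is a point $(y,\tau)$ with
\[
y=\Pi_1(y-G_1(y,\tau)),\qquad\tau=\Pi_2(\tau-G_2(y,\tau)).
\]
If $y\in S_L$, then $-G_1(y,\tau)$ is a nonnegative multiple of $y$, contrary
to \eqref{E:Boundary}. Hence $|y|<1$, and so $G_1(y,\tau)=0$. In the same way,
$0<\tau<1$ and $G_2(y,\tau)=0$. This solves \eqref{E:System}.
\end{proof}

\section{Isometric embeddings into Musielak--Orlicz spaces}\label{S:Orlicz}

\begin{proof}[Proof of Theorem \ref{T:Orlicz}]
Let $v$ be the configuration from Observation \ref{O:Linear}, and let $N$
satisfy the inequality of Theorem \ref{T:Additive} with $d=1$. It suffices to
show that the norms in question admit $v$.

\medskip
{\it The Luxemburg norm.} Suppose first that all $M_n$ are finite-valued. Then
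they are continuous, nondecreasing, and unbounded. Theorem \ref{T:Additive}
with $f=0$ gives $T$ such that $\rho(Tv_i)=1$ for all $i$. By convexity,
$\rho(x)=1$ implies $\rho(x/c)\ge1/c>1$ for $0<c<1$, so $\|Tv_i\|=1$.

In the general case, consider
\[
M_n^{(j)}(t)=\inf_{0\le s\le t}\bigl(M_n(s)+j(t-s)\bigr).
\]
These functions increase to $M_n$ as $j\to\infty$, and for large $j$ they are
finite-valued Young functions. The unit balls of the corresponding Luxemburg
norms decrease to $\{x:\rho(x)\le1\}$. Thus the norms converge pointwise to
$\|\cdot\|$, and Observation \ref{O:Linear}(b) applies.

\medskip
{\it The Amemiya norm.} For $\delta>0$, the function
\[
M_n^\delta(t)=\delta t^2+\frac1\delta\int_0^\delta M_n((1+s)t)\,ds
\]
is convex, and it is continuously differentiable on $(0,\infty)$. These
functions decrease to $M_n$ as $\delta\downarrow0$. The Amemiya norm is defined
by an infimum, so the corresponding norms decrease to $\|\cdot\|^\circ$. By
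Observation \ref{O:Linear}(b), we may replace $M_n$ by $M_n^\delta$. We do this
and omit the superscript.

Put $P_n(t)=tM_n'(t)-M_n(t)$ for $t>0$, and $P_n(0)=0$. By convexity, $P_n$ is
nondecreasing and $\delta t^2\le P_n(t)\le M_n(2t)$. In particular, $P_n$ is
continuous and unbounded. If $\sum_nP_n(|x_n|)=1$, then for each $c>0$
convexity gives
\[
\rho(cx)\ge\rho(x)+(c-1)\sum_{x_n\ne0}|x_n|M_n'(|x_n|)
=\rho(x)+(c-1)(1+\rho(x)).
\]
This means that $1+\rho(cx)\ge c(1+\rho(x))$, that is,
$\|x\|^\circ=1+\rho(x)$.

Apply Theorem \ref{T:Additive} with $f=\rho$ and with $P_n$ in place of $M_n$.
For the resulting $T$, the numbers $\|Tv_i\|^\circ=1+\rho(Tv_i)$ are all equal.
It remains to divide $T$ by their common value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Infinite}]
Let $F\subset\ell_2$ be finite, $N=N(F)$, and let $Y\subset X$ have codimension
$c<\infty$. Being an infinite-dimensional lattice of functions, $X$ contains
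$N(c+1)$ nonzero functions with disjoint supports. Divide them into $N$ groups
of size $c+1$. The span of the $n$-th group contains a nonzero function
$f_n\in Y$. The functions $M_n(t)=\rho(tf_n)$ are Young functions, and
\[
\rho\Bigl(\sum_nx_nf_n\Bigr)=\sum_nM_n(|x_n|).
\]
Thus the span of $f_1,\dots,f_N$ is isometric to an $N$-dimensional
Musielak--Orlicz space with the Luxemburg norm, and Theorem \ref{T:Orlicz}
applies.
\end{proof}

\begin{example}\label{E:NoPlane}
Let $M(t)=t^2+t^3$. The Orlicz sequence space $\ell_M$, with the Luxemburg
norm, is isomorphic to $\ell_2$. We check that it contains no two-dimensional
Euclidean subspace.

Assume the contrary. Then there are numbers $b_n\ge0$, not all zero, with
$\sum_nb_n^2<\infty$, and angles $\alpha_n$ such that
\[
\sum_nb_n^2\cos^2(\alpha-\alpha_n)+\sum_nb_n^3|\cos(\alpha-\alpha_n)|^3=1
\qquad\text{for all }\alpha.
\]
The first sum is a trigonometric polynomial. The third derivative of
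$|\cos\alpha|^3$ is bounded, and it is continuous except for a positive jump at
each zero of the cosine. The series of one-sided third derivatives of the
second sum converges uniformly, and the jumps cannot cancel. So the second sum
is not three times differentiable, which is a contradiction.

Nevertheless, by Corollary \ref{C:Infinite}, the space $\ell_M$ contains
isometric copies of all finite Euclidean sets.
\end{example}

\section{Knaster's problem for additive maps}\label{S:Knaster}

\begin{theorem}\label{T:Knaster}
Let $A$ be a finite subset of the unit sphere of $\R^k$ with no antipodal
pairs. There is a constant $C_A$ with the following property. If $N\ge C_Ad^5$
and $f:\R^N\to\R^d$ is additive, then there is a linear isometric embedding
$T:\ell_2^k\to\ell_2^N$ such that $f$ is constant on $T(A)$.
\end{theorem}

\begin{proof}
We may assume that $k\ge3$. Choose an orthonormal basis $e_1,\dots,e_k$ so that
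none of the vectors $e_a$ and $(e_a+e_b)/\sqrt2$, $a<b$, is parallel to a point
of $A$. Together with $A$, these vectors form a configuration $v$. Apply
Theorem \ref{T:Additive} to $v$ and $f$, with $M_n(t)=t^2$. The resulting map
$T$ satisfies $|Te_a|=1$ and $|Te_a+Te_b|^2=2$ for $a<b$, so it is isometric.
\end{proof}

\begin{corollary}\label{C:Function}
For each finite $F\subset\ell_2$ there is a constant $C_F$ with the following
property. Suppose that $N\ge C_Fd^5$ and that a norm on $\R^N$ has the form
$\|x\|=G(f(x))$, where $f:\R^N\to\R^d$ is additive and $G$ is an arbitrary
function. Then $F$ embeds isometrically into $(\R^N,\|\cdot\|)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:Knaster} to the configuration from Observation
\ref{O:Linear}. The vectors $Tv_i$ are nonzero and have equal norms, so a
multiple of $T$ shows that the norm admits $v$.
\end{proof}

For example, Corollary \ref{C:Function} covers sums and maxima of $d$ weighted
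$\ell_p$-norms with arbitrary finite exponents. Some bound on $d$ in terms of
$N$ is necessary in Theorem \ref{T:Knaster} if $A$ has at least two points: the
identity map of $\R^N$ is additive and is not constant on any copy of $A$.

\end{document}
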